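# On field-dependent wave function renormalization for Wilson actions and their 1PI actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which field-dependent wave function renormalizations in the exact renormalization group come from a redefinition of the microscopic field. For lattice $\phi^4$ theory at any coupling, under mild conditions on the quadratic terms, we prove that a polynomial or finite-range kernel does so only if it is affine. The same holds for generic scalar theories. For these kernels, this settles in the negative the existence question discussed by Wetterich and by Ihssen & Pawlowski. The 1PI flow with a nonlinear kernel is nevertheless exact, because it redefines the field of the Wilson action.

## 1 Introduction

Our aim is to find out how far wave function renormalization can be generalized in the exact renormalization group (ERG). In particular, we want to know which field is being redefined when the anomalous dimension is allowed to depend on the field.

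Recall that a Wilson action $S[\phi]$ and its one-particle-irreducible (1PI) action $\Gamma[\Phi]$ are related by a Legendre transformation, and that each obeys an ERG equation [3]. Following Osborn and Twigg, Rosten, and Bervillier [4], Igarashi, Itoh and Sonoda [1] gave a general treatment of the anomalous dimension $\gamma$, based on the two cutoff functions of [2]. They showed that three operations agree:

1. rescaling the microscopic field, whose moments are the modified correlation functions;
2. adding $\gamma$ times an equation-of-motion operator to the equation for $S$;
3. adding Morris's $\gamma$-terms to the equation for $\Gamma$.

Much recent work replaces $\gamma\Phi$ in the third operation by a nonlinear kernel $F[\Phi]$. The resulting equation is due to Pawlowski [6]. It underlies the essential renormalization group of Baldazzi, Ben Alì Zinati and Falls [7] and the physics-informed flows of Ihssen and Pawlowski [10, 11]. Its kinship with Wegner's equation for Wilson actions [5] was noted in [7, 8].

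The standard derivation assumes that $F$ is the expectation value of an infinitesimal change of the microscopic field. In practice one chooses $F$ directly, typically as a local function of $\Phi$. Wetterich [9] warned that a microscopic transformation is then not guaranteed to exist. Ihssen and Pawlowski [10, Sect. II C] singled out this inverse problem as the crucial existence step, and argued that the flow is well defined for suitably local kernels. We know of no non-perturbative solution of the problem in an interacting theory.

We solve it for polynomial kernels and for kernels of finite range. In $\phi^4$ theory on a finite lattice, under the conditions of Theorem 1, such a kernel has a microscopic origin **if and only if it is affine**, $F=\alpha+B\Phi$. For nonlinear polynomial kernels more is true: the flow immediately leaves the class of 1PI actions that come from any positive functional integral. The second and third operations, on the other hand, agree for every $F$, and the original correlation functions can still be recovered. Thus the Wilson–1PI correspondence of [1] extends to all kernels, while within these two classes its microscopic interpretation stops at the affine ones.

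Sect. 2 fixes the notation. Sect. 3 is the core of the paper, and Sect. 4 passes from a single cutoff to an interval of cutoffs. We conclude in Sect. 5. Appendix A supplies the facts we need about the complex zeros of the $\phi^4$ partition function. Appendix B compares our results with [7, 9, 10]. Appendix C shows why perturbation theory misses the obstruction.

## 2 Preliminaries, mostly known

We consider one real scalar on a finite lattice of $n$ sites, in any dimension. Functionals are then functions on $\mathbb R^n$. A prime denotes differentiation with respect to the field argument, and an overdot denotes $\partial_t=-\Lambda\partial_\Lambda$. As in [1], the Boltzmann weight is $e^{S}$.

### 2.1 Wilson and 1PI actions

The two cutoff functions become an invertible matrix $K$ and a positive definite matrix $\kappa$, both smooth in $t$. The latter is $k_\Lambda(p)/p^2$ in [1]. We put $R=K^T\kappa^{-1}K$ and $C=R^{-1}$, and define $W$ by

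$$
e^{S[\phi]}=\det(2\pi\kappa)^{-1/2}\exp\left(-\tfrac12\phi\cdot\kappa^{-1}\phi+W[J]\right),\qquad J=K^T\kappa^{-1}\phi . \tag{1}
$$

We consider smooth $W$ with $W''>0$. The 1PI action is given by

$$
\Gamma[\Phi]-\tfrac12\Phi\cdot R\Phi=W[J]-J\cdot\Phi,\qquad \Phi=W'[J], \tag{2}
$$

so that

$$
\Gamma'=R\Phi-J,\qquad G\equiv W''=(R-\Gamma'')^{-1}. \tag{3}
$$

By a *theory* we mean a finite positive measure $\nu$ for a microscopic field $\chi\in\mathbb R^n$, not supported in a hyperplane. It defines

$$
e^{W[J]}=Z(J)\equiv\int d\nu(\chi)\,e^{J\cdot\chi-\frac12\chi\cdot R\chi}. \tag{4}
$$

Here $Z$ is a generating function, not a renormalization constant. The weight $e^S$ is then the distribution of $K\chi$ plus Gaussian noise of covariance $\kappa$, and the modified correlation functions of [1, 2] are the moments of $\nu$. Since $R>0$, the function $Z$ is entire on $\mathbb C^n$, and

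$$
|Z(J)|\le Z(\mathrm{Re}\,J). \tag{5}
$$

### 2.2 Anomalous dimension

Wegner's equation [5] reads

$$
\partial_t e^{S}=-\partial_\phi\cdot\left(\Psi\,e^{S}\right). \tag{6}
$$

The ERG equation without an anomalous dimension has

$$
\Psi=\Psi_0\equiv\dot KK^{-1}\phi-\tfrac12K\dot CK^TS' .
$$

In this notation, the result of [1] is that $\Psi=\Psi_0+\gamma K\Phi$ is equivalent to

$$
\partial_t\Gamma=-\gamma\,\Phi\cdot\Gamma'-\tfrac12\mathrm{Tr}\,(\dot R+2\gamma R)G, \tag{7}
$$

and that both equations describe $\dot\chi=\gamma\chi$.

### 2.3 Microscopic kernels

Suppose instead that $\dot\chi=f(\chi)$. Differentiating (4) gives

$$
\partial_tZ+\tfrac12\mathrm{Tr}\,\dot RZ''=(J-R\partial_J)\cdot(ZF)\equiv Z\mathcal N_F, \tag{8}
$$

where

$$
F[\Phi]=\langle f\rangle_J\equiv\frac1{Z(J)}\int d\nu(\chi)\,f(\chi)\,e^{J\cdot\chi-\frac12\chi\cdot R\chi}. \tag{9}
$$

With $F'_{xy}=\partial F_x/\partial\Phi_y$, we have

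$$
\mathcal N_F=(J-R\Phi)\cdot F-\mathrm{Tr}\,RF'G. \tag{10}
$$

By (2) and (3), equation (8) is the same as Pawlowski's equation [6]:

$$
\partial_t\Gamma=-F\cdot\Gamma'-\tfrac12\mathrm{Tr}\,(\dot R+2RF')G. \tag{11}
$$

We call a function of $\Phi$ *microscopic* if it has the form (9) on some open set of fields, with the integral absolutely convergent for every real $J$. Any $f\in L^1(\nu)$ is allowed, and we require neither locality nor smoothness of $f$. The only consequence we use is that $Z\langle f\rangle_J$ is entire.

Every affine kernel is microscopic, with $f=\alpha+B\chi$.

## 3 Field-dependent wave function renormalization for the Wilson and 1PI actions

### 3.1 Arbitrary kernels

We first derive (11) from (6) without using (4) or (9). This is the two-cutoff form of the relation noted in [7, 8]. We need it in this form because (4) and (9) will turn out to fail.

The map $\phi\mapsto\Phi$ is one-to-one, so any $\Psi$ can be written uniquely as

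$$
\Psi=\Psi_0+KF[\Phi]. \tag{12}
$$

Put $\psi=K^{-1}\phi=CJ$ and $\rho(\psi)=|\det K|\,e^{S}$. Then (6) becomes

$$
\partial_t\rho=\tfrac12\mathrm{Tr}\,\dot C\rho''-\partial_\psi\cdot(F\rho). \tag{13}
$$

Equations (1) and (2) give

$$
\ln\rho=\tfrac12\ln\det\frac R{2\pi}+\Gamma[\Phi]-\tfrac12(\Phi-\psi)\cdot R(\Phi-\psi),
$$

and the right-hand side is stationary in $\Phi$. Using $\partial\Phi/\partial\psi=GR$ and $\dot C=-C\dot RC$, we obtain

$$
(\ln\rho)'=\Gamma',\qquad(\ln\rho)''=RGR-R,\qquad
\partial_t\ln\rho=\partial_t\Gamma+\tfrac12\mathrm{Tr}\,\dot RC+\tfrac12\Gamma'\cdot\dot C\,\Gamma'.
$$

Hence every smooth family of actions satisfies the identity

$$
\frac1\rho\left[\partial_t\rho-\tfrac12\mathrm{Tr}\,\dot C\rho''+\partial_\psi\cdot(F\rho)\right]
=\partial_t\Gamma+F\cdot\Gamma'+\tfrac12\mathrm{Tr}\,(\dot R+2RF')G. \tag{14}
$$

Thus (6) with (12) is equivalent to (11), including field-independent terms. The choice $F=\gamma\Phi$ returns (7).

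To recover observables, let $\Gamma$ solve (11), and let $O_t[\Phi]$ solve the linearized equation

$$
\partial_tO=-F\cdot O'-\tfrac12\mathrm{Tr}\,(\dot R+2RF')GO''G. \tag{15}
$$

Such operator flows are used in [6, 7, 11]. Under $\delta\Gamma=O$ at fixed $\psi$, we have $\delta\rho=\rho O$ and $\delta\Phi=GO'$. The variation of (14) therefore gives

$$
\partial_t(\rho O)=\tfrac12\mathrm{Tr}\,\dot C(\rho O)''-\partial_\psi\cdot\left[\rho\,(FO+F'GO')\right].
$$

Assume that $\rho O$ is integrable at times $0$ and $t$, and that $\rho O$ and the bracket are integrable over $[0,t]\times\mathbb R^n$. Multiply by a smooth cutoff function of $\psi/L$, integrate by parts, and let $L\to\infty$. This shows that $\int d\psi\,\rho O$ is conserved. If the initial action comes from $\nu$, and $O_0=\langle\mathcal O\rangle_J$ with $\mathcal O\in L^1(\nu)$, we find

$$
\int d\nu\,\mathcal O=\int\frac{d^nJ}{\sqrt{\det2\pi R_t}}\,e^{-\frac12J\cdot R_t^{-1}J+W_t[J]}\,O_t\big[W_t'[J]\big]. \tag{16}
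$$

This formula reconstructs the original correlation functions whether or not $F$ is microscopic.

### 3.2 Polynomial kernels

The obstruction to (9) comes from the complex zeros of $Z$, the Lee–Yang zeros [12]. At these points $\Phi=Z'/Z$ has poles, whereas $ZF$ must remain regular.

Call a zero of $Z$ *regular* if $Z'\ne0$ there. For an integer $e\ge2$, consider the following property.

**(P$_e$)** Let $V:\mathbb C^n\to\mathbb C^n$ and $Q:\mathbb C^n\to\mathbb C$ be homogeneous polynomials of degree $e$. If

$$
Q(Z')+J\cdot V(Z')-\mathrm{Tr}\,RV'(Z')Z''=0 \tag{17}
$$

at every regular zero, then $V=0$ and $Q=0$.

**Lemma 1.** *If (P$_d$) and (P$_{d+1}$) hold, with $d\ge2$, then $Z\mathcal N_F$ is not entire for any polynomial kernel $F$ of degree $d$.*

*Proof.* Let $F_j$ be the homogeneous part of degree $j$, with $F_{-1}=F_{d+1}=0$. Insert $G=Z''/Z-\Phi\Phi^T$ into (10), and use $F_j'\Phi=jF_j$. This gives $\mathcal N_F=\sum_{j=0}^{d+1}T_j/Z^j$, with entire coefficients

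$$
T_j=(j-2)\,Z'\cdot RF_{j-1}(Z')+J\cdot F_j(Z')-\mathrm{Tr}\,RF_j'(Z')Z''.
$$

If $H=Z\mathcal N_F$ is entire, then on all of $\mathbb C^n$

$$
\sum_{j=0}^{d+1}T_jZ^{d+1-j}=Z^dH. \tag{18}
$$

So $T_{d+1}=(d-1)Z'\cdot RF_d(Z')$ vanishes at every zero of $Z$. By (P$_{d+1}$) with $V=0$, the polynomial $v\cdot RF_d(v)$ is zero. Hence $T_{d+1}\equiv0$.

We can now divide (18) by $Z$. Since $d\ge2$, it follows that $T_d$ vanishes at every zero. This is (17) with $V=F_d$ and $Q(v)=(d-2)\,v\cdot RF_{d-1}(v)$. Then (P$_d$) gives $F_d=0$, a contradiction. ∎

### 3.3 Kernels of finite range

At a finite order of the derivative expansion, $F_x$ is an unrestricted function of the field at a few sites. Counting poles no longer works, since $F_x$ could stay bounded as $\Phi\to\infty$. We use instead the points where the relevant components of $\Phi$ take the form $0/0$.

For a set $N$ of sites, consider the following property.

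**(L$_N$)** The map $J\mapsto\big(Z,(\partial_xZ)_{x\in N}\big)\in\mathbb C^{|N|+1}$ has a zero at which its differential is surjective.

**Lemma 2.** *If (L$_N$) holds, a microscopic function that depends only on $(\Phi_x)_{x\in N}$ is affine.*

*Proof.* Write the function as $H/Z$ with $H$ entire. Since $J\mapsto\Phi$ is a local analytic diffeomorphism, the hypothesis gives

$$
d(H/Z)\wedge\bigwedge_{x\in N}d\Phi_x=0 \tag{19}
$$

on a real open set. After multiplication by a power of $Z$, the coefficients of this form are entire. So (19) holds wherever $Z\neq0$.

Near the point given by (L$_N$), complete $w_0=Z$ and $w_x=\partial_xZ$, $x\in N$, to holomorphic coordinates $(w,q)$. For $w_0\ne0$, the forms $d\Phi_x=d(w_x/w_0)$ are linearly independent, so $d(H/w_0)$ lies in their span. These forms vanish on the vectors $\partial/\partial q$ and on

$$
\mathcal E=w_0\frac\partial{\partial w_0}+\sum_{x\in N}w_x\frac\partial{\partial w_x}.
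$$

Therefore $\partial H/\partial q=0$ and $\mathcal EH=H$. By continuity, both equations also hold at $w_0=0$.

The Taylor series of $H$ at $w=0$ thus contains only terms linear in $w$, with constant coefficients. So $H=\alpha Z+\sum_{x\in N}\beta_x\partial_xZ$ locally, and hence everywhere. Dividing by $Z$ proves the claim. ∎

### 3.4 The $\phi^4$ theory and generic theories

Both properties are **stable**: if $Z_j\to Z$ locally uniformly and $R_j\to R$, each property passes from $Z$ to $Z_j$ for large $j$. For (L$_N$), this is because a zero with surjective differential survives a small perturbation. For (P$_e$), note that (17) is a linear system in finitely many unknowns, so finitely many regular zeros already force the trivial solution. These zeros and the derivatives of $Z$ at them change little, and the system keeps its full rank.

Both properties are also **invariant** under $Z(J)\to cZ(J+J_0)$, for $c\ne0$ and $J_0\in\mathbb C^n$. In (17), the shift only changes $Q$ by a multiple of $J_0\cdot V$.

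Now consider

$$
d\nu=\exp\Big(-\frac\lambda4\sum_x\chi_x^4-\frac12\chi\cdot M\chi\Big)d^n\chi,\qquad A\equiv M+R, \tag{20}
$$

with any $\lambda>0$ and any real symmetric $M$. We say that two sites $x\neq y$ are *coupled* if $A_{xy}\ne0$.

**Theorem 1.**

*(a) Suppose the graph of coupled sites of (20) is connected. Then every polynomial kernel with $Z\mathcal N_F$ entire is affine. In particular, a polynomial kernel of any degree and any range is microscopic if and only if it is affine.*

*(b) Suppose $N$ is contained in a set of $2|N|+1$ pairwise coupled sites of (20). Then a function of $(\Phi_x)_{x\in N}$ is microscopic if and only if it is affine.*

*(c) Fix $R$ and $d$. There is a set of theories, open and dense for weak convergence, in which the conclusion of (a) holds up to degree $d$ and that of (b) holds for all $|N|<n/2$.*

*Proof.* Appendix A proves (P$_e$) for all $e$ under the hypothesis of (a), and (L$_N$) under that of (b). If $F$ is microscopic, $Z\mathcal N_F$ is entire by its definition in (8). So (a) and (b) follow from Lemmas 1 and 2.

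For (c), take the theories that satisfy (P$_2$), …, (P$_{d+1}$) and all (L$_N$) with $|N|<n/2$. Weak convergence of $\nu$ implies locally uniform convergence of $Z$, by (5) and Vitali's theorem. By stability, the set is open.

To show density, let $\nu_4$ be a theory (20) with all pairs of sites coupled, and let $Z_4$ be its generating function. Given an absolutely continuous theory $\nu$ and a small $\theta>0$, put

$$
d\tilde\nu=d\nu+\theta\,(1+\cos\eta\cdot\chi)\,d\nu_4,\qquad\eta\in\mathbb R^n.
$$

Then

$$
\tilde Z(J+i\eta)=\tfrac\theta2Z_4(J)+Z(J+i\eta)+\theta Z_4(J+i\eta)+\tfrac\theta2Z_4(J+2i\eta).
$$

As $|\eta|\to\infty$, the last three terms tend to zero by the Riemann–Lebesgue lemma. The convergence is locally uniform by (5). Stability and invariance put $\tilde\nu$ in our set for large $\eta$. Since $\theta$ is arbitrary and absolutely continuous theories are weakly dense, (c) follows. ∎

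The hypothesis of (b) is mild. For example, take a periodic lattice with Laplacian $\Delta$, a nearest-neighbor $M$, and Wilson's cutoff $R=\Lambda^2e^{2\Delta/\Lambda^2}$. All entries of $R$ are positive, so all pairs are coupled except at isolated values of $\Lambda$. On a large enough lattice, (b) then covers any fixed order of the derivative expansion, written with finite differences.

Connectedness cannot be dropped from (a), since $\Phi_x\Phi_y=\langle\chi_x\chi_y\rangle_J$ for sites in different components. Some restriction on the kernel is also necessary, because $\langle\chi_x^3\rangle_J$ is microscopic and nonlinear. The theorem says that such a kernel is neither polynomial nor of finite range.

## 4 Flows over an interval of cutoffs

Two loopholes remain. The nonlinear part of $F$ could be switched on gradually. Also, the solution of (11) might come from some family of functional integrals even though (9) fails. We now close both for polynomial kernels.

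Let $\nu_t$, $0\le t<T$, be theories whose generating functions $Z_t(J)$ are $C^2$ in $(t,J)$ for real $J$. By (5), the family $Z_t$ is locally bounded on $\mathbb C^n$. By Vitali's theorem, it is continuous in $t$ for locally uniform convergence.

We claim that $\partial_tZ_t$ is entire. Put

$$
D_h=\frac{Z_{t+h}-Z_t}h,\qquad U_h=D_h-D_{h/2}.
$$

On compact real sets, $U_h=O(h)$ by Taylor's theorem. On compact complex sets, $U_h=O(1/h)$.

For real $J_1,J_2$, consider $z\mapsto U_h(J_1+zJ_2)$ on the half-disk $|z|<6$, $\mathrm{Im}\,z>0$. The harmonic measure of the real diameter, seen from $z=i$, is

$$
1-\frac4\pi\arctan\frac16>\frac34 .
$$

Since $\ln|U_h|$ is subharmonic, it follows that

$$
U_h(J_1+iJ_2)=O\big(h^{3/4}h^{-1/4}\big)=O(h^{1/2})
$$

uniformly on compact sets. Summing over $h=2^{-j}$, we see that $D_{2^{-j}}$ converges locally uniformly on $\mathbb C^n$. Its limit is entire and equals $\partial_tZ_t$ for real $J$.

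If (8) holds, $Z_t\mathcal N_{F_t}$ is therefore entire. This remains true if (11) is only required up to field-independent terms, which add a multiple of $Z_t$. By stability, any finite list of the properties (P$_e$) and (L$_N$) passes from $Z_0$ to $Z_t$ for small $t$. Lemmas 1 and 2 now give the following result.

**Theorem 2.** *Let $\nu_t$ be as above, with $\nu_0$ a theory (20) whose graph of coupled sites is connected. Suppose that the 1PI actions satisfy (11), up to field-independent terms, with polynomial kernels $F_t$ of bounded degree. Then $F_t$ is affine for all sufficiently small $t$.*

*Likewise, if $N$ satisfies the hypothesis of Theorem 1(b) at $t=0$, every microscopic function of $(\Phi_x)_{x\in N}$ is affine for all sufficiently small $t$.*

Consequently, a smooth solution that starts from $\phi^4$ theory with a nonlinear polynomial kernel loses the form (4) at arbitrarily small times. Its Wilson weight $e^{S_t}$ is still positive, and (16) still holds under the stated integrability conditions.

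## 5 Summary and conclusions

We have examined the three descriptions of wave function renormalization in [1] when $\gamma\Phi$ is replaced by a general kernel. The Wilson and 1PI descriptions remain equivalent through (12) and (14). The microscopic description does not survive. In $\phi^4$ theory and in generic theories, a polynomial or finite-range kernel has one exactly when it is affine.

A nonlinear kernel of either type should therefore be read as the change $\phi\to\phi+KF[\Phi]\,dt$ of the Wilson field. Observables should be obtained from (15) and (16), rather than by treating $\Gamma_t$ as the generating functional of a microscopic composite field.

Our theorems concern one scalar on a finite lattice of arbitrary size, and we have not taken a continuum limit. For non-polynomial kernels of finite range we have excluded (9), but not the weaker possibility that (4) holds without (9). Finally, Sect. 3.1 applies to solutions of (11) where they exist; it is not a general existence theorem.

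## Appendix A Supplement to Sect. 3: zeros of the $\phi^4$ generating function

We locate zeros at large imaginary sources, where several saddle points compete. The mechanism is familiar from first-order phase transitions [13]. After rescaling the field we may set $\lambda=1$, so that

$$
Z(J)=\int d^n\chi\,\exp\Big(-\tfrac14\sum_x\chi_x^4-\tfrac12\chi\cdot A\chi+J\cdot\chi\Big).
$$

### A.1 Reduction to Ising ground states

Fix $r\in(0,\infty)^n$, signs $\epsilon\in\{\pm1\}^n$, and $h\in\mathbb R^n$. Put $a=2r/\sqrt3$. For $s>0$ and $\zeta\in\mathbb C^n$, define

$$
J_s(\zeta)_x=is^3\epsilon_xa_x^3+sh_x+\zeta_x/s .
$$

For $\sigma\in\{\pm1\}^n$, define

$$
u^\sigma_x=\sigma_xr_x,\qquad z^\sigma_x=u^\sigma_x+\tfrac i2\epsilon_xa_x,\qquad
E(\sigma)=\tfrac12u^\sigma\cdot Au^\sigma-h\cdot u^\sigma .
$$

Note that $(z_x^\sigma)^3=i\epsilon_xa_x^3$. Let $\mathcal G$ be the set of minimizers of $E$. It does not depend on $\epsilon$.

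**Lemma 3.** *There are constants $\mathcal C_s>0$ and $c_\sigma\ne0$ such that, along some sequence $s\to\infty$,*

$$
\frac{Z(J_s(\zeta))}{\mathcal C_s}\longrightarrow\Pi(\zeta)=\sum_{\sigma\in\mathcal G}c_\sigma e^{\zeta\cdot z^\sigma} \tag{A1}
$$

*locally uniformly in $\zeta$, and hence with all derivatives.*

*Proof.* Shift each contour to $\mathrm{Im}\,\chi_x=s\epsilon_xa_x/2$. Split the integral according to the signs $\sigma_x$ of $\mathrm{Re}\,\chi_x$. In the region $\sigma$, put $\chi=sz+y/s$, with $z=z^\sigma$, $u=u^\sigma$ and $y$ real. The exponent becomes

$$
\Theta_\sigma+\zeta\cdot z-\sum_x\Big(\frac32z_x^2y_x^2+\frac{z_xy_x^3}{s^2}+\frac{y_x^4}{4s^4}\Big)+y\cdot(h-Az)+\frac{\zeta\cdot y-\frac12y\cdot Ay}{s^2},
$$

where

$$
\Theta_\sigma=\tfrac34s^4\sum_xz_x^4+s^2\big(h\cdot z-\tfrac12z\cdot Az\big).
$$

The real part of the bracket in the sum over $x$ is $y_x^2\big(u_x+y_x/(2s^2)\big)^2$. In the region $\sigma$ we have $\sigma_x(u_x+y_x/s^2)>0$, so this is at least $r_x^2y_x^2/4$.

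Dominated convergence therefore applies, uniformly for bounded $\zeta$. The region contributes $s^{-n}e^{\Theta_\sigma+\zeta\cdot z}\,(I_\sigma+o(1))$, where

$$
I_\sigma=\int d^ny\,\exp\Big(-\tfrac32\sum_xz_x^2y_x^2+y\cdot(h-Az)\Big).
$$

This Gaussian integral converges and is nonzero, since $\mathrm{Re}\,z_x^2=a_x^2/2>0$.

Neither $\mathrm{Re}\,z_x^4=-a_x^4/2$ nor $\mathrm{Im}\,z$ depends on $\sigma$. So $\mathrm{Re}\,\Theta_\sigma$ equals $-s^2E(\sigma)$ plus a term independent of $\sigma$. Take $\mathcal C_s=s^{-n}\max_\sigma|e^{\Theta_\sigma}|$, and choose a sequence along which the phases of all $e^{\Theta_\sigma}$ converge. This gives (A1). ∎

### A.2 Proof of (P$_e$)

Take $h=0$, and assume the graph is connected. If $\sigma'\neq\pm\sigma$, some coupled pair has $\sigma_x\sigma_y\ne\sigma'_x\sigma'_y$. Then $E(\sigma)-E(\sigma')$ is a nonzero polynomial in $r$.

Hence there is an open set of $r$ on which $\mathcal G=\{\sigma,-\sigma\}$ for one fixed $\sigma$. The corresponding vectors $u=u^\sigma$ fill an open subset of $\mathbb R^n$. For each of them,

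$$
\Pi(\zeta)=e^{i\zeta\cdot\mathrm{Im}\,z}\big(c_\sigma e^{\zeta\cdot u}+c_{-\sigma}e^{-\zeta\cdot u}\big).
$$

This function has a zero at which $\Pi'=\beta u$ with $\beta\ne0$. By (A1) and Hurwitz's theorem, $Z$ has a sequence of regular zeros at which

$$
J_x=s^3\big(i\epsilon_xa_x^3+o(1)\big),\qquad Z'=\mathcal C_s\,s\,\big(\beta u+o(1)\big),\qquad Z''=\mathcal C_s\,O(s^2).
$$

Suppose (17) holds. After division by $\mathcal C_s^{\,e}$, its three terms are $O(s^e)$, $O(s^{e+3})$ and $O(s^{e+1})$. The coefficient of $s^{e+3}$ must vanish:

$$
\sum_x\epsilon_xa_x^3\,V_x(u)=0 .
$$

This holds for every choice of signs $\epsilon$, with the same $u$. Hence $V(u)=0$ on an open set, and $V=0$. Equation (17) then reduces to $Q(Z')=0$, whose limit gives $Q(u)=0$ on the same set. So $Q=0$. ∎

### A.3 Proof of (L$_N$)

Let $m=|N|$. Label the pairwise coupled sites $1,\dots,2m+1$, so that $N$ consists of the even labels. We choose $r$ and $h$ so that $\mathcal G$ has a triangular structure.

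At all other sites, set $r_x=1$ and freeze $\sigma_x=1$. The freezing is achieved at the end by taking those $h_x$ large.

Choose signs $\tau_i$ with $\tau_i\tau_{i+1}A_{i,i+1}<0$, and write $\sigma_i=\tau_i(1-2\omega_i)$ with $\omega_i\in\{0,1\}$. Up to a constant,

$$
E=\sum_i\omega_i\Big(g_i+r_i\sum_{j>i}B_{ij}r_j\omega_j\Big),\qquad B_{ij}=4\tau_i\tau_jA_{ij}\ne0.
$$

The $g_i$ can be given any values by adjusting the $h_i$ after $r$ has been fixed.

Let $E_i$ denote the sum of the terms with outer index at least $i$. We fix $(r_i,g_i)$ in decreasing order of $i$. For $r_i$ large enough, the minimum of $E_i$ subject to $\omega_i=1$ is attained at only one point. At that point, for $j>i$, we have $\omega_j=1$ exactly when $B_{ij}<0$. Choose $g_i$ so that this minimum is zero.

For $\omega_i=0$ we have $E_i=E_{i+1}$. By induction, $\mathcal G$ consists of $\omega=0$ and $2m+1$ vectors $v^{(l)}$ with

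$$
v^{(l)}_j=0\quad(j<l),\qquad v^{(l)}_l=1,\qquad v^{(l)}_{l+1}=1\quad(l\le2m).
$$

Put $\xi_i=-2\tau_ir_i\zeta_i$, and let $z^0$ be the saddle with $\omega=0$. Then

$$
\Pi=e^{\zeta\cdot z^0}p,\qquad p=c_0+\sum_{l=1}^{2m+1}X_l,\qquad X_l=c_l\,e^{\xi\cdot v^{(l)}}.
$$

The vectors $v^{(l)}$ form a triangular matrix with unit diagonal. So the $X_l$ can replace the $\xi_l$ as local coordinates, and they take arbitrary nonzero values.

The equations $\Pi=0$ and $\partial\Pi/\partial\zeta_j=0$, $j\in N$, are an invertible linear combination of

$$
p=0,\qquad\frac{\partial p}{\partial\xi_j}=X_j+X_{j-1}+\sum_{l<j-1}v^{(l)}_jX_l=0\quad(j=2,4,\dots,2m).
$$

This system has rank $m+1$. It determines $X_2,X_4,\dots,X_{2m}$ successively, and then $X_{2m+1}$, as affine functions of $X_1,X_3,\dots,X_{2m-1}$.

None of these affine functions vanishes identically: $X_{2j}$ contains $X_{2j-1}$ with coefficient $-1$, and $X_{2m+1}$ has constant term $-c_0$. So there is a solution with all $X_l\ne0$.

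Thus $\Pi$ has property (L$_N$). By (A1) and stability, so does $\zeta\mapsto Z(J_s(\zeta))$ for some large $s$. Since $J_s$ is a shift and a scalar rescaling, $Z$ has it too. ∎

## Appendix B Comments on the results of Wetterich, of Baldazzi et al., and of Ihssen and Pawlowski

Wetterich [9] raised the possibility that a chosen kernel has no microscopic realization. Theorem 1(c) shows that this is the generic situation for nonlinear polynomial and finite-range kernels.

Baldazzi et al. [7] define the transformation implicitly through its kernel. At second order in derivatives, $F_x$ is a function of $\Phi_x$ alone. This is the case $|N|=1$ of Theorem 1(b), which needs only three pairwise coupled sites. Our result does not invalidate calculations with such a kernel, since Sect. 3.1 justifies the flow equation independently.

The local existence step (i) of [10, Sect. II C] asks for an operator $f$ satisfying (9). Theorem 1 shows that locality of $F$ does not suffice beyond perturbation theory.

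Ihssen and Pawlowski also prescribe $\Gamma_t$ and solve (11) for the kernel. Their extreme choice is the classical action:

$$
\Gamma_t[\Phi]=c_t-\frac\lambda4\sum_x\Phi_x^4-\frac12\Phi\cdot M\Phi,\qquad\lambda>0 . \tag{B1}
$$

For $R>0$, this is not the 1PI action of any theory. Otherwise (3) would give

$$
J_x=\lambda\Phi_x^3+(A\Phi)_x,\qquad\Phi=Z'/Z,
$$

first for real $J$ and then wherever $Z\ne0$. This implies $|\Phi|\le\mathrm{const}\,(1+|J|)^{1/3}$. By Riemann's extension theorem $\Phi$ is entire, and by Cauchy's estimates it is constant. That contradicts the displayed equation.

Nevertheless, (B1) can solve (11). Take $n=1$ and $A>0$, and choose $c_t$ so that $\int d\psi\,\rho$ is constant. Then (13) holds with

$$
F=\frac1\rho\int_{-\infty}^\psi d\psi'\,\big(\tfrac12\dot C\rho''-\partial_t\rho\big).
$$

This is an explicit, globally defined solution of (11) that has a positive Wilson weight but no representation (4).

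## Appendix C A perturbative example

Assume $A>0$, and expand (20) in $\lambda$. For polynomial $f$, the expectation value, written as a function of $\Phi$, is a formal series

$$
\langle f\rangle_J=\sum_{j\ge0}\lambda^j\,(\mathcal T_jf)(\Phi),\qquad\mathcal T_0=\exp\big(\tfrac12\partial\cdot A^{-1}\partial\big).
$$

Each $\mathcal T_j$ maps polynomials to polynomials, and $\mathcal T_0$ is invertible on polynomials. So (9) can be solved to every order in $\lambda$ for every polynomial kernel.

For example, take $n=1$, $A=1$ and $F=\Phi^3$. To first order,

$$
G=1-3\lambda(\Phi^2+1),\qquad W'''=-6\lambda\Phi .
$$

From $\langle\chi^3\rangle_J=\Phi^3+3\Phi G+W'''$ we obtain

$$
f=\chi^3-3\chi+\lambda\,(9\chi^3-12\chi)+O(\lambda^2).
$$

For every $\lambda>0$, however, Appendix A.2 gives a simple zero of $Z$. At this zero, $ZF=(Z')^3/Z^2$ has a double pole. The formal series for $f$ exists, but no function $f$ satisfies (9).

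## References

[1] Y. Igarashi, K. Itoh and H. Sonoda, *On the wave function renormalization for Wilson actions and their 1PI actions*, arXiv:1607.01521.

[2] H. Sonoda, *Equivalence of Wilson actions*, arXiv:1503.08578.

[3] C. Wetterich, Phys. Lett. B **301** (1993) 90; T. R. Morris, Int. J. Mod. Phys. A **9** (1994) 2411; Phys. Lett. B **329** (1994) 241.

[4] H. Osborn and D. E. Twigg, arXiv:1108.5340; O. J. Rosten, arXiv:1106.2544; C. Bervillier, arXiv:1405.0791.

[5] F. J. Wegner, J. Phys. C **7** (1974) 2098; see also J. I. Latorre and T. R. Morris, arXiv:hep-th/0008123.

[6] J. M. Pawlowski, *Aspects of the functional renormalisation group*, Annals Phys. **322** (2007) 2831, arXiv:hep-th/0512261.

[7] A. Baldazzi, R. Ben Alì Zinati and K. Falls, *Essential renormalisation group*, arXiv:2105.11482.

[8] F. Ihssen and J. M. Pawlowski, *Functional flows for complex effective actions*, arXiv:2207.10057.

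[9] C. Wetterich, *Field transformations in functional integral, effective action and functional flow equations*, Nucl. Phys. B **1008** (2024) 116707, arXiv:2402.04679.

[10] F. Ihssen and J. M. Pawlowski, *Physics-informed renormalisation group flows*, arXiv:2409.13679.

[11] F. Ihssen and J. M. Pawlowski, *Physics-informed operator flows and observables*, arXiv:2507.13011.

[12] C. N. Yang and T. D. Lee, Phys. Rev. **87** (1952) 404; T. D. Lee and C. N. Yang, ibid. 410.

[13] M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks and R. Kotecký, Phys. Rev. Lett. **84** (2000) 4794.
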